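\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}[1]{\boldsymbol{#1}}
\DeclareMathOperator{\dv}{div}

\title{Global regularity for three-dimensional smectic-A liquid crystals under undulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The elastic energy of a smectic-A liquid crystal contains no second derivatives across the layers. The existence theory for smectic flows has relied on adding such derivatives, and we work without them. For the standard nonlinear smectic energy, the evolution is then energy-critical in three dimensions. We prove that every initial state of finite energy generates a unique solution, which is smooth for all positive times. The proof rests on a coerciveness estimate for the variational derivative that holds at every energy level. The same estimate yields global weak solutions when a decoupled director and the Navier--Stokes equations are added. It also yields global classical solutions for Stewart's layer energy with the unit normal $\nabla\phi/|\nabla\phi|$, coupled to Stokes flow, for large data in thick cells.
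\end{abstract}

\tableofcontents

\section{Introduction}
A smectic liquid crystal behaves like a liquid in two directions and like a solid in the third. This anisotropy causes its best-known instability: a stack of flat layers that is dilated or sheared buckles into undulations. It is also the main obstacle to the analysis, because the elastic energy controls two derivatives along the layers and only one across them. The existence results for smectic flows known to us avoid the obstacle by passing to an energy that controls all second derivatives.

In this article, we keep the anisotropic energy and prove global regularity for arbitrary data in three dimensions. We first describe the energy and the difficulty it poses, and then turn to the literature.

\subsection{Properties of smectic layers}
The layers are the level sets of a function $\phi$, and their unit normal is $\f a=\nabla_x\phi/|\nabla_x\phi|$. When the molecules point along $\f a$, the free energy of Stewart~\cite{St} takes the classical form
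\begin{equation}\label{geo}
\F_\eps(\phi)=\frac12\int \Big((|\nabla_x\phi|-1)^2+\eps^2(\nabla_x\cdot\f a)^2\Big)\,dx,
\end{equation}
where $\eps$ is the penetration length. Write $x=(y,z)\in\R^2\times\R$ and let $u$ be the displacement of nearly horizontal layers. After rescaling, \eqref{geo} reduces for small slopes to the standard nonlinear smectic energy~\cite{dGP}
\begin{equation}\label{lp}
\frac12\int\Big(\big(\partial_zu-\tfrac12|\nabla_yu|^2\big)^2+(\Delta_yu)^2\Big)\,dx .
\end{equation}
The quadratic term in the strain comes from rotation invariance and is responsible for undulations.

On $\R^3$, the energy \eqref{lp} is unchanged by $u\mapsto u(\Lambda y,\Lambda^2z)$. Its gradient flow is therefore energy-critical. The statistical counterpart of this fact is that three is the marginal dimension for the anharmonic terms~\cite{GP}. In a critical problem, energy may concentrate at a point. This happens for the harmonic map flow on surfaces, where solutions blow up~\cite{CDY} and weak solutions are not unique~\cite{To}.

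We show that it does not happen for smectics. The reason is a second scaling. The map $u\mapsto\alpha u(x/\alpha)$ multiplies the two terms in \eqref{lp} by $\alpha^3$ and $\alpha$. Hence there is no nontrivial equilibrium of finite energy on $\R^3$ that could serve as a concentration profile.

\subsection{Review of known results}
The linear hydrodynamics of smectics goes back to Martin, Parodi and Pershan~\cite{MPP}, and undulations under dilation were observed by Clark and Meyer~\cite{CM}. To explain undulations under shear, Auernhammer, Brand and Pleiner~\cite{ABP} coupled \eqref{lp} to a director that may deviate from the layer normal. Stewart~\cite{St} gave a rotation-invariant theory of this kind.

The mathematical theory began with the model of E~\cite{E}. Liu~\cite{Liu} constructed weak solutions to a penalized version, and further results were obtained by Climent-Ezquerra and Guill\'en-Gonz\'alez~\cite{CG} and by Segatti and Wu~\cite{SW}. The closest work to ours is that of Emmrich and Lasarzik~\cite{EL}, who constructed weak solutions with a decoupled director. In all these papers the bending energy is $(\Delta_x\phi)^2$, which makes the layer equation isotropic and subcritical. Emmrich and Lasarzik point out that their a priori estimates need this modification and that their proof does not apply to the unit normal~\cite[Section~2.1 and Remark~2.1]{EL}.

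In the static setting, Novack and Yan~\cite{NY} studied the sharp-interface limit of \eqref{lp}. Garc\'ia-Cervera and Joo~\cite{GJ} described the onset of undulations for de~Gennes' energy. We know of no earlier large-data result for the evolution driven by \eqref{geo} or \eqref{lp}.

Our arguments use three classical ideas. Reducing critical regularity to the absence of concentration profiles goes back to the work of Struwe~\cite{Str} on harmonic maps. Excluding equilibria by scaling is Derrick's argument~\cite{De}. Transferring global regularity from a limit equation to a domain of extreme aspect ratio is in the spirit of Raugel and Sell~\cite{RS}.

Section~\ref{sec:model} contains the models and results, and Section~\ref{sec:pre} the central estimate, Theorem~\ref{coerc}. Section~\ref{sec:proof} treats the energy \eqref{lp}, and Section~\ref{sec:unit} the energy \eqref{geo}.

\subsection{Notation}
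From now on, $\nabla$, $\dv$ and $\Delta$ act on $y$ only, while $\nabla_x$ and $\Delta_x$ act on all three variables. The torus $\T^3=(\R/2\pi\mathbb Z)^3$ carries the normalized measure. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\T^3)$, and $\bar u$ for the mean of $u$.

For $\xi=(k,l)\in\mathbb Z^2\times\mathbb Z$, put
\[
w(\xi)=(1+|k|^4+l^2)^{1/4},\qquad \|u\|_{X^s}^2=\sum_\xi w(\xi)^{2s}|\hat u(\xi)|^2 .
\]
Thus a derivative in $y$ has weight one and a derivative in $z$ has weight two. We use the spaces
\[
\X^s_T=C([0,T];X^s)\cap L^2(0,T;X^{s+2})
\]
with the sum of the two norms, for even integers $s\ge2$. Constants $c,C>0$ may depend on $s$ and on the parameters of the model, but never on $\eps$.

\section{Model and main results}\label{sec:model}
\subsection{Free energy and equation of motion}
Fix an imposed dilation $\delta\in\R$. For $u:\T^3\to\R$, the strain, the energy and its variational derivative are
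\begin{gather}
e(u)=\delta+u_z-\tfrac12|\nabla u|^2,\qquad \E(u)=\tfrac12\|e(u)\|^2+\tfrac12\|\Delta u\|^2,\\
j(u)=\Delta^2u-\partial_ze(u)+\dv(e(u)\nabla u).
\end{gather}
We say that $u\in L^2$ has \emph{finite energy} if $\Delta u$ and $e(u)$ belong to $L^2$. The two elastic moduli are set to one. Other positive values change nothing in Sections~\ref{sec:pre} and~\ref{sec:proof}.

The layers move with the fluid and by permeation. For small slopes and without inertia, the equations are
\[
\partial_tu=v_3-\lambda_pj(u),\qquad -\mu\Delta_x\f v+\nabla_x\Pi=-j(u)\f e_3,\qquad\nabla_x\cdot\f v=0,
\]
with $\lambda_p,\mu>0$ and $\f v$ of mean zero. Eliminating $\f v$ gives
\begin{equation}\label{flow}
\partial_tu+\M j(u)=0,
\end{equation}
where $\M$ is the Fourier multiplier with symbol $m(\xi)=\lambda_p+|k|^2/(\mu|\xi|^4)$ and $m(0)=\lambda_p$. We allow any even symbol with $0<m_0\le m\le m_1$. Constants depend on $m$ only through $m_0$ and $m_1$.

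\subsection{Global regularity}
\begin{defi}[Weak solution]
A function $u\in W^{1,2}_{\rm loc}([0,\infty);L^2)$ is a weak solution with datum $u_0$ if $u(0)=u_0$, the energy $\E(u(t))$ is essentially bounded on bounded intervals, and \eqref{flow} holds in the sense of distributions.
\end{defi}

No energy inequality is assumed. Our main result is the following.

\begin{theorem}[Global regularity]\label{main}
For every $u_0$ of finite energy and mean zero, \eqref{flow} has exactly one weak solution. It belongs to $\X^2_T$ for all $T$, is $C^\infty$ for $t>0$, and satisfies
\[
\E(u(t))+\int_0^t(\M j(u),j(u))\,dt'=\E(u_0).
\]
For each $s$, the quantity $\sup_{t\ge1}\|u(t)\|_{X^s}$ is bounded in terms of $s$ and $\E(u_0)$ alone. All limit points of $u(t)$ as $t\to\infty$ are smooth solutions of $j(u)=0$.
\end{theorem}

In particular, every critical point of $\E$ of finite energy is smooth.

\subsection{Decoupled director and inertia}
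Let $\f d=(\f d',d_3)$ be the director. We consider the energy of~\cite{ABP}, with the layer normal linearized in the tilt term. As in~\cite{EL}, we use two Frank constants and penalize the length of $\f d$:
\begin{align*}
\F(\f d,u)=\tfrac12\Big(&k_1\|\nabla_x\cdot\f d\|^2+k_3\|\nabla_x\times\f d\|^2+\tfrac1{2\eps_1}\||\f d|^2-1\|^2\\
&+B_1\|\f d'+\nabla u\|^2+\|e(u)+1-d_3\|^2+\|\Delta u\|^2\Big).
\end{align*}
Let $\f q$ and $\mathfrak j$ be its variational derivatives with respect to $\f d$ and $u$. For a vector field $\f v$, put
\[
A_{\f v}\f d=(\f v\cdot\nabla_x)\f d-(\nabla_x\f v)_{\rm skw}\f d+\lambda(\nabla_x\f v)_{\rm sym}\f d,\qquad B_{\f v}u=\f v\cdot\nabla_xu-v_3 .
\]
The equations of motion are $\nabla_x\cdot\f v=0$ and
\begin{equation}\label{full}
\begin{gathered}
\partial_t\f d+A_{\f v}\f d+\gamma\f q=0,\qquad \partial_tu+B_{\f v}u+\lambda_p\mathfrak j=0,\\
(\partial_t\f v+(\f v\cdot\nabla_x)\f v,\f\varphi)+\mu(\nabla_x\f v,\nabla_x\f\varphi)=(\f q,A_{\f\varphi}\f d)+(\mathfrak j,B_{\f\varphi}u)
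\end{gathered}
\end{equation}
for all smooth solenoidal $\f\varphi$. The constants $\lambda$ and $\delta$ are real, and all others are positive.

\begin{theorem}[Existence of weak solutions]\label{weak}
Let $\f d_0\in H^1$, let $u_0$ have finite energy, and let $\f v_0\in L^2$ be solenoidal. Then \eqref{full} has a global distributional solution with these data such that, on each bounded time interval,
\begin{equation}\label{class}
\f d\in L^\infty(H^1)\cap L^2(H^2),\quad u\in L^\infty(X^2)\cap L^2(X^4),\quad \f v\in L^\infty(L^2)\cap L^2(H^1),\quad \f q,\mathfrak j\in L^2(L^2).
\end{equation}
\end{theorem}

\subsection{The unit layer normal}
For the energy \eqref{geo}, we consider
\begin{equation}\label{exact}
\begin{gathered}
\partial_t\phi+\f v\cdot\nabla_x\phi+\lambda_pj_\eps=0,\qquad-\mu\Delta_x\f v+\nabla_x\Pi=j_\eps\nabla_x\phi,\qquad\nabla_x\cdot\f v=0,\\
j_\eps=\frac{\delta\F_\eps}{\delta\phi}=\nabla_x\cdot\Big(\eps^2\frac{(I-\f a\otimes\f a)\nabla_x(\nabla_x\cdot\f a)}{|\nabla_x\phi|}-\nabla_x\phi+\f a\Big)
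\end{gathered}
\end{equation}
in the cell $(0,\pi)^2\times(0,\pi(1+\eps^2\delta)/\eps)$. The outer layers are attached to the plates, with $\phi=0$ at the bottom and $\phi=\pi/\eps$ at the top. The stack is thus dilated by the factor $1+\eps^2\delta$. In this scaling, the critical wavelength of undulations is comparable to the width of the cell.

All walls are free-slip mirror planes. This means that \eqref{exact} holds on $\R^3$ after the following extension: $\phi$ is reflected evenly across the side walls and oddly about its boundary value across the plates, and $\f v$ is mirrored.

We describe the layers as graphs, with slow time $\tau=\eps^2t$:
\begin{equation}\label{graph}
\{\phi=\sigma/\eps\}=\{z=(1+\eps^2\delta)\sigma/\eps+\eps h(y,\sigma,\tau)\}.
\end{equation}
Then $h$ is a function on $\T^3$ that is even in $y_1,y_2$ and odd in $\sigma$. We call such functions \emph{symmetric}. In the norms and in $\E$, the variable $\sigma$ takes the place of $z$.

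\begin{theorem}[Global classical solutions]\label{unit}
Let $\delta\in\R$ and $\lambda_p,\mu,M>0$. There are $\eps_0,C>0$ with the following property. If $0<\eps\le\eps_0$ and $h_0$ is symmetric with $\|h_0\|_{X^{12}}\le M$, then \eqref{exact} has a unique global classical solution of the form \eqref{graph} with $h(0)=h_0$ and $h\in\X^{12}_T$ for all $T$. It satisfies
\[
\sup_{\tau\ge0}\|h(\tau)\|_{X^{12}}\le C,\qquad \big||\nabla_x\phi|-1\big|\le C\eps^2 .
\]
The energy $\F_\eps$ is nonincreasing, and all limit points as $t\to\infty$ are equilibria. Moreover, $\|h-u\|_{\X^{12}_T}\le C_T\eps$, where $u$ solves \eqref{flow} with datum $h_0$ and the symbol \eqref{meps} below.
\end{theorem}

The bound $M$ is arbitrary, so the nonlinearity is not small. Theorem~\ref{unit} does require a small $\eps$, depending on $M,\delta,\lambda_p,\mu$, and it includes neither inertia nor a decoupled director. Global existence for Stewart's complete model with arbitrary data remains open.

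\section{Preliminaries}\label{sec:pre}
\subsection{Important inequalities}
Put $[u]_\theta=\sum_\xi w(\xi)^{1+\theta}|\hat u(\xi)|$ and $[u]=[u]_0$. Note that $\|\nabla u\|_{L^\infty}\le[u]$ and $\|u\|_{X^{s+1}}^2\le\|u\|_{X^s}\|u\|_{X^{s+2}}$.

\begin{lem}
For $0\le\theta<1$ and $s\ge0$,
\begin{gather}
\|f\|_{L^4}\le C\|f\|_{X^1},\qquad\|f\|_{L^8}\le C\|f\|_{X^{3/2}},\label{sob}\\
[u]_\theta\le C_\theta\|u\|_{X^2}^{(1-\theta)/2}\|u\|_{X^4}^{(1+\theta)/2},\label{agmon}\\
\|f_1f_2\|_{X^s}\le C\big(\|f_1\|_{X^3}\|f_2\|_{X^s}+\|f_1\|_{X^s}\|f_2\|_{X^3}\big).\label{tame}
\end{gather}
\end{lem}

\begin{proof}
We have $X^{2r}\subset H^{r/2}(\T;H^r(\T^2))$. Sobolev's embedding in $z$ and in $y$, with $r=1/2$ and $r=3/4$, gives \eqref{sob}.

There are at most $CR^4$ frequencies with $w\le R$. Splitting the sum at $w=R$ and using the Cauchy--Schwarz inequality gives
\[
[u]_\theta\le C_\theta\big(R^{1+\theta}\|u\|_{X^2}+R^{\theta-1}\|u\|_{X^4}\big).
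\]
The choice $R^2=\|u\|_{X^4}/\|u\|_{X^2}$ proves \eqref{agmon}.

The same count shows $\sum|\hat f|\le C\|f\|_{X^3}$. Since $w(\xi+\xi')\le C\max\{w(\xi),w(\xi')\}$, Young's convolution inequality gives \eqref{tame}.
\end{proof}

Write $j(u)=\mathcal Lu+\N(u)$, where $\mathcal L=\Delta^2-\partial_z^2$ has the symbol $w^4-1$ and
\begin{equation}\label{N}
\N(u)=\delta\Delta u+2\nabla u\cdot\nabla u_z+u_z\Delta u-\tfrac12|\nabla u|^2\Delta u-\nabla u\cdot\nabla^2u\,\nabla u .
\end{equation}

\begin{lem}[Boundedness]\label{bound}
Let $s\ge2$. Put $\psi=u-\tilde u$, $\mathsf A=[u]+[\tilde u]$ and $\mathsf B_r=\|u\|_{X^r}+\|\tilde u\|_{X^r}$. Then
\begin{align*}
\|\N(u)\|_{X^{s-2}}&\le C\big([u]\|u\|_{X^{s+1}}+(1+[u]^2)\|u\|_{X^s}\big),\\
\|\N(u)-\N(\tilde u)\|_{X^{s-2}}&\le C\big(\mathsf A\|\psi\|_{X^{s+1}}+(1+\mathsf A^2)\|\psi\|_{X^s}+[\psi](\mathsf B_{s+1}+\mathsf A\mathsf B_s)\big).
\end{align*}
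\end{lem}

\begin{proof}
Order the weights of the frequencies of the factors as $w_1\ge w_2\ge w_3$. The symbols of the quadratic terms in \eqref{N} are bounded by $Cw_1^3w_2$, and those of the cubic terms by $Cw_1^2w_2w_3$. The weight of the output frequency is at most $Cw_1$. Now apply Young's convolution inequality, with the factor of largest weight in $\ell^2$ and the others in $\ell^1$. For the difference, expand by multilinearity and distinguish whether or not $\psi$ carries the largest weight.
\end{proof}

\subsection{Free energy}
The energy controls only a combination of $u_z$ and $|\nabla u|^2$. We first separate the two.

\begin{lem}[Energy space]\label{space}
A function $u$ has finite energy if and only if $u\in X^2$. In that case, $\|u-\bar u\|_{X^2}\le C(1+\E(u))^{3/2}$.
\end{lem}

\begin{proof}
Functions in $X^2$ have finite energy by \eqref{sob}. Conversely, let $u$ have finite energy, and write $|\cdot|_2$ for the norm of $L^2(\T^2)$ at fixed $z$. Let $u^N$ be the projection of $u$ onto the frequencies $|k|\le N$, and put $p=|\nabla u^N|_2$. Since $u_z\in L^1$, the function $p^2$ is absolutely continuous in $z$, and
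\[
\frac12\frac{d}{dz}p^2=-\int_{\T^2}\Delta u^N\big(e(u)+\tfrac12|\nabla u|^2\big)\,dy .
\]
Ladyzhenskaya's inequality on $\T^2$, applied to $\nabla u^N$ and to $\nabla(u-u^N)$, gives
\[
\big||\nabla u|^2\big|_2\le C\big(p+N^{-1}|\Delta u|_2\big)|\Delta u|_2 .
\]
Also $|\Delta u^N|_2\le\min\{|\Delta u|_2,Np\}$. Therefore
\[
\Big|\frac d{dz}p^2\Big|\le C\big(|e(u)|_2|\Delta u|_2+p|\Delta u|_2^2\big),\qquad
\Big|\frac d{dz}\sqrt{1+p^2}\Big|\le C\big(|e(u)|_2^2+|\Delta u|_2^2\big).
\]
The mean of $p$ is at most $\|\Delta u\|$, so $\sup_zp\le C(1+\E(u))$. Letting $N\to\infty$ and using Ladyzhenskaya's inequality again, we obtain $\|\nabla u\|_{L^4}^4\le C(1+\E(u))^3$. The bound for $u_z=e(u)-\delta+\frac12|\nabla u|^2$ follows.
\end{proof}

The next lemma excludes concentration profiles.

\begin{lem}[Liouville theorem]\label{liou}
Let $U\in H^1_{\rm loc}(\R^3)$ satisfy
\[
\nabla U\in L^4\cap L^\infty,\qquad U_z,\ \nabla^2U,\ \nabla U_z,\ \nabla^2U_z,\ U_{zz}\in L^2 .
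\]
Put $e=U_z-\frac12|\nabla U|^2$, and assume that
\begin{equation}\label{stat}
\int_{\R^3}\big(e(\varphi_z-\nabla U\cdot\nabla\varphi)+\Delta U\Delta\varphi\big)\,dx=0
\end{equation}
for all $\varphi\in C_c^\infty(\R^3)$. Then $\nabla U=0$.
\end{lem}

\begin{proof}
By density, \eqref{stat} holds for all compactly supported $\varphi\in H^1$ with $\Delta\varphi\in L^2$.

First take $\varphi=\eta(z)\chi(y/R)U_z$, where $\eta$ and $\chi$ are test functions and $\chi=1$ near the origin. The terms containing derivatives of $\chi$ are $O(1/R)$. Since $e_z=U_{zz}-\nabla U\cdot\nabla U_z\in L^2$, the limit $R\to\infty$ gives $\int\eta'\mathcal H\,dz=0$, where
\[
\mathcal H(z)=\int_{\R^2}\big(eU_z-\tfrac12e^2-\tfrac12(\Delta U)^2\big)\,dy .
\]
Thus $\mathcal H$ is constant. It is also integrable over $\R$, so it vanishes, and
\begin{equation}\label{id1}
\int_{\R^3}\big(eU_z-\tfrac12e^2-\tfrac12(\Delta U)^2\big)\,dx=0 .
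\end{equation}

Next let $\chi_R=\chi(y/R,z/R^2)$, where now $\chi\in C_c^\infty((-2,2)^3)$ equals one on $(-1,1)^3$. Let $Q_R$ be the corresponding dilate of $(-2,2)^3$, and let $c_R$ be the mean of $U$ over $Q_R$. The Sobolev--Poincar\'e inequality for $U(Ry,R^2z)$ on $(-2,2)^3$ gives
\[
\|U-c_R\|_{L^4(Q_R)}\le CR\big(\|\nabla U\|_{L^4}+\|U_z\|_{L^2}\big).
\]
Take $\varphi=\chi_R(U-c_R)$. We have $\|\nabla\chi_R\|_{L^4}\le C$ and
\[
\|\partial_z\chi_R\|_{L^4}+\|\Delta\chi_R\|_{L^4}+\|\nabla\chi_R\|_{L^\infty}\le C/R .
\]
By H\"older's inequality, the terms containing derivatives of $\chi_R$ are bounded by a constant times the $L^2$-norm of $|e|+|\Delta U|$ outside $Q_{R/2}$. They tend to zero. As $U_z-|\nabla U|^2=2e-U_z$, we arrive at
\begin{equation}\label{id2}
\int_{\R^3}\big(2e^2-eU_z+(\Delta U)^2\big)\,dx=0 .
\end{equation}
The sum of \eqref{id1} and \eqref{id2} is $\int(\frac32e^2+\frac12(\Delta U)^2)\,dx=0$. For almost every $z$, the field $\nabla U(\cdot,z)$ is thus harmonic and in $L^4(\R^2)$. Hence it vanishes.
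\end{proof}

We come to the central estimate. It takes over the role of the coerciveness lemma in~\cite[Section~3.2]{EL}, where the nonlinear terms are subcritical and can be absorbed by interpolation.

\begin{theorem}[Coerciveness]\label{coerc}
For every $E$ there is a constant $C_E$ with the following property. If $\E(u)\le E$ and $j(u)\in L^2$, then $u\in X^4$ and
\[
\|u-\bar u\|_{X^4}\le C_E\big(1+\|j(u)\|\big).
\]
\end{theorem}

\begin{proof}
We may assume $\bar u=0$.

\emph{Step 1: $u\in X^4$.} Let $\tilde u$ be the translate of $u$ by a distance $\eta$ in a coordinate direction. Put $\psi=\tilde u-u$ and $\f p=\frac12(\nabla u+\nabla\tilde u)$. Then $e(\tilde u)-e(u)=\psi_z-\f p\cdot\nabla\psi$, and therefore
\begin{align*}
(j(\tilde u)-j(u),\psi)&=\|\Delta\psi\|^2+\|\psi_z-\f p\cdot\nabla\psi\|^2-\tfrac12\big(e(u)+e(\tilde u),|\nabla\psi|^2\big)\\
&\ge\|\Delta\psi\|^2+\tfrac12\|\psi_z\|^2-\tfrac12\big(G+\tilde G,|\nabla\psi|^2\big).
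\end{align*}
Here $G=|\nabla u|^2+|e(u)|\in L^2$, and $\tilde G$ is its translate. Split $G$ into a bounded part and a part that is small in $L^2$. By \eqref{sob} and interpolation, the last term is at most $\frac14\|\psi\|_{X^2}^2+C_u\|\psi\|^2$ in modulus, with $C_u$ independent of $\eta$.

On the left, we move the translation onto $\psi$ and obtain the bound $C|\eta|\,\|j(u)\|\,\|\psi\|_{X^2}$. Since $\|\psi\|\le C|\eta|\,\|u\|_{X^2}$, it follows that $\|\psi\|_{X^2}\le C_u|\eta|$. Hence $\nabla_xu\in X^2$.

By \eqref{sob}, we now have $\nabla u\in L^8$ and $u_z,\nabla^2u,\nabla u_z\in L^4$. Thus $\N(u)\in L^2$, and $\mathcal Lu=j(u)-\N(u)\in L^2$.

\emph{Step 2: failure of the estimate forces concentration.} Suppose that $\E(u_n)\le E$ and
\[
\Lambda_n^2:=\|u_n\|_{X^4}\ge n\big(1+\|j(u_n)\|\big).
\]
Put $S_n=\|\nabla u_n\|_{L^\infty}$. Lemma~\ref{space} and \eqref{agmon} give
\begin{equation}\label{bds}
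\|u_n\|_{X^2}\le C,\qquad S_n+\|u_n\|_{X^3}\le C\Lambda_n,\qquad[u_n]_{1/2}\le C\Lambda_n^{3/2}.
\end{equation}
An integration by parts yields
\[
\|\Delta u_n\|_{L^4}^4=-3\big((\Delta u_n)^2,\nabla u_n\cdot\nabla\Delta u_n\big),
\]
so that $\|\Delta u_n\|_{L^4}^2\le CS_n\Lambda_n$. Also $\|\partial_zu_n\|_{L^4}\le C\Lambda_n$ by \eqref{sob}. From \eqref{N} we obtain
\[
\|\N(u_n)\|\le C\big(1+S_n\Lambda_n+S_n^{1/2}\Lambda_n^{3/2}+S_n^2\big)\le C\big(1+S_n^{1/2}\Lambda_n^{3/2}\big).
\]
On the other hand, $\Lambda_n^2\le\|u_n\|+\|j(u_n)\|+\|\N(u_n)\|$. Hence $S_n\ge c\Lambda_n$ for large $n$.

\emph{Step 3: the concentration profile.} After a translation, $|\nabla u_n(0)|=S_n$. On $\R^3$, define
\[
U_n(y,z)=u_n(y/\Lambda_n,z/\Lambda_n^2)-c_n,
\]
with $c_n$ chosen so that $U_n$ has mean zero on the unit cube. By \eqref{bds}, \eqref{sob} and scaling, all the norms listed in Lemma~\ref{liou} are bounded uniformly for $U_n$ when taken over a period cell. The period cells exhaust $\R^3$.

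With $\rho=|y-y'|+|z-z'|^{1/2}$, we have $|e^{i\xi\cdot(x-x')}-1|\le C(\rho w(\xi))^{1/2}$. The last bound in \eqref{bds} therefore gives
\[
|\nabla U_n(x)-\nabla U_n(x')|\le C\rho^{1/2}.
\]
Along a subsequence, $U_n\rightharpoonup U$ in $H^2_{\rm loc}$ and $\nabla U_n\to\nabla U$ locally uniformly. The limit has the integrability required in Lemma~\ref{liou}, and $|\nabla U(0)|\ge c$.

The function $U_n$ has dilation $\delta\Lambda_n^{-2}$ in place of $\delta$. The $L^2$-norm of its variational derivative over a period cell is $C\Lambda_n^{-2}\|j(u_n)\|$, which tends to zero. The strains converge weakly in $L^2_{\rm loc}$, so $U$ satisfies \eqref{stat}. This contradicts Lemma~\ref{liou}.
\end{proof}

\section{Galerkin approximation and proof of global regularity}\label{sec:proof}
For later use, we include a force and consider
\begin{equation}\label{forced}
\partial_tu+\M j(u)=f,\qquad f\in L^2(0,T;X^{s-2}).
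\end{equation}

\subsection{Galerkin approximation and local existence}
\begin{lem}\label{local}
Let $u,\tilde u\in\X^s_T$ solve \eqref{forced} with forces $f,\tilde f$. In the notation of Lemma~\ref{bound},
\begin{gather}
\frac d{dt}\E(u)=-(\M j(u),j(u))+(f,j(u)),\label{en}\\
\frac d{dt}\|u\|_{X^s}^2+c\|u\|_{X^{s+2}}^2\le C(1+[u]^4)\|u\|_{X^s}^2+C\|f\|_{X^{s-2}}^2,\label{high}\\
\frac d{dt}\|\psi\|_{X^s}^2+c\|\psi\|_{X^{s+2}}^2\le C(1+\mathsf B_s)^6(1+\mathsf B_{s+2}^2)\|\psi\|_{X^s}^2+C\|f-\tilde f\|_{X^{s-2}}^2.\label{stab}
\end{gather}
If $s\ge4$ and $u_0\in X^s$, then a solution with datum $u_0$ exists in $\X^s_{T_0}$. The time $T_0>0$ depends only on the norms of $u_0$ and $f$.
\end{lem}

\begin{proof}
By Lemma~\ref{bound} and \eqref{agmon}, the map $j:\X^s_T\to L^2(0,T;X^{s-2})$ is continuous. In particular, $\partial_tu\in L^2(X^{s-2})$. The chain rule \eqref{en} follows by truncating the Fourier series of $u$.

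Pairing the equation with $u$ in $X^s$ gives
\[
\frac d{dt}\|u\|_{X^s}^2+m_0\|u\|_{X^{s+2}}^2\le C\big(\|u\|_{X^s}^2+\|\N(u)\|_{X^{s-2}}^2+\|f\|_{X^{s-2}}^2\big).
\]
Lemma~\ref{bound}, interpolation and Young's inequality yield \eqref{high}. The same calculation for $\psi$ yields \eqref{stab}, since
\[
[\psi]^2+\|\psi\|_{X^{s+1}}^2\le C\|\psi\|_{X^s}\|\psi\|_{X^{s+2}},\qquad\mathsf A^2+\mathsf B_{s+1}^2\le C\mathsf B_s\mathsf B_{s+2}.
\]

For existence, project \eqref{forced} onto the frequencies $|\xi|\le N$. The approximate solutions satisfy \eqref{high}, and $[u]\le C\|u\|_{X^s}$ for $s\ge4$. They are therefore bounded in $\X^s_{T_0}$, with time derivatives bounded in $L^2(X^{s-2})$. By the Aubin--Lions lemma, a subsequence converges in $C(X^{s-1})\cap L^2(X^{s+1})$, which suffices to pass to the limit. The limit lies in $L^2(X^{s+2})\cap W^{1,2}(X^{s-2})\subset\X^s_{T_0}$.
\end{proof}

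\subsection{Energy inequality and a priori estimates}
\begin{prop}\label{global}
Let $u_0\in X^s$ and $f\in L^2(0,1;X^{s-2})$ have spatial mean zero, and assume
\[
\E(u_0)+\|f\|_{L^2(X^{s-2})}\le E .
\]
Then \eqref{forced} has a unique solution $u\in\X^s_1$ with datum $u_0$, and
\begin{equation}\label{apriori}
\|u\|_{\X^s_1}\le C_E\big(1+\|u_0\|_{X^s}\big),\qquad\|u(1)\|_{X^s}\le C_E .
\end{equation}
\end{prop}

\begin{proof}
Uniqueness follows from \eqref{stab}. The mean of $u$ stays zero. On any interval of existence in $[0,1]$, identity \eqref{en} gives
\[
\sup_t\E(u(t))+\int\|j(u)\|^2\,dt\le C_E .
\]
Lemma~\ref{space}, Theorem~\ref{coerc} and \eqref{agmon} turn this into
\begin{equation}\label{crit}
\sup_t\|u\|_{X^2}^2+\int\big(\|u\|_{X^4}^2+[u]^4\big)\,dt\le C_E .
\end{equation}
Gronwall's lemma applied to \eqref{high} now proves the first bound in \eqref{apriori}. For $s\ge4$, the local solution therefore extends to $[0,1]$. For $s=2$, truncate the Fourier series of $u_0$ and $f$. The corresponding solutions satisfy \eqref{crit} uniformly, so they form a Cauchy sequence in $\X^2_1$ by \eqref{stab}.

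By \eqref{crit}, there is a time $t_1<1/2$ with $\|u(t_1)\|_{X^4}\le C_E$. If $s>4$, apply \eqref{high} at the level $X^4$ from $t_1$ on. This gives a time $t_2\in(1/2,3/4)$ with $\|u(t_2)\|_{X^6}\le C_E$. After finitely many such steps, we obtain the second bound in \eqref{apriori}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{space}, $u_0\in X^2$. The energy does not increase, so Proposition~\ref{global} with $f=0$ can be applied on successive unit intervals. This gives a solution in $\X^2_T$ for all $T$.

Let $\tilde u$ be any weak solution with the same datum. Its mean is zero, and $j(\tilde u)=-\M^{-1}\partial_t\tilde u\in L^2(0,T;L^2)$. Lemma~\ref{space} and Theorem~\ref{coerc}, applied at almost every time, give $\tilde u\in L^2(0,T;X^4)$. Hence $\tilde u\in\X^2_T$, and $\tilde u=u$ by \eqref{stab}.

If $u\in\X^s$ on some interval, then $u(t)\in X^{s+2}$ for almost every $t$ in it. Restarting from such times and using uniqueness shows that $u(t)\in X^s$ for all $s$ and all $t>0$. The equation then gives smoothness in time. Restarting at $t-1$ and using \eqref{apriori} gives the bounds for $t\ge1$, first for $t>1$ and then by continuity. Finally, $\|j(u(t))\|^2$ is integrable and uniformly continuous on $[1,\infty)$. It therefore tends to zero.
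\end{proof}

\subsection{Convergence of the approximate solutions with director and inertia}
\begin{proof}[Proof of Theorem~\ref{weak}]
A bound on $\F$ controls $\|\f d\|_{H^1}$ and $\E(u)$. We have $\mathfrak j=j(u)+r$, where
\[
r=\partial_zd_3+\dv\big((1-d_3)\nabla u\big)-B_1\dv(\f d'+\nabla u).
\]
On a sublevel set of $\F$, estimates \eqref{sob} and \eqref{agmon} give $\|r\|\le C(1+\|u-\bar u\|_{X^4}^{1/2})$. The terms of $\f q$ without second derivatives are bounded in $L^2$. Let $P_n$ be the projection onto the frequencies $|\xi|\le n$. For $\f d=P_n\f d$, Theorem~\ref{coerc} and the ellipticity of the Frank energy yield
\begin{equation}\label{both}
\|u-\bar u\|_{X^4}\le C(1+\|\mathfrak j\|),\qquad\|\f d\|_{H^2}\le C(1+\|P_n\f q\|),
\end{equation}
with $C$ independent of $n$.

We project the equations for $\f d$ and $\f v$ with $P_n$, replace $\f q$ by $P_n\f q$, and truncate the data. The layer equation is left unprojected, so that Theorem~\ref{coerc} applies. Testing with $P_n\f q$, $\mathfrak j$ and $\f v$ gives
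\begin{equation}\label{en3}
\frac d{dt}\Big(\F+\frac12\|\f v\|^2\Big)+\gamma\|P_n\f q\|^2+\lambda_p\|\mathfrak j\|^2+\mu\|\nabla_x\f v\|^2=0,\qquad\frac d{dt}\bar u=\bar v_3 .
\end{equation}
The layer equation has the form \eqref{forced} with $\M=\lambda_p$ and $f=-B_{\f v}u-\lambda_pr$. Since $\f d$ and $\f v$ are bounded trigonometric polynomials, $\|f\|_{X^2}\le C_n(1+\|u\|_{X^4})$.

A local solution with $u\in\X^4_{T_0}$ is obtained as in Lemma~\ref{local}. One projects the layer equation and $\mathfrak j$ with $P_N$, which preserves \eqref{en3} and \eqref{high}, and lets $N\to\infty$. For this solution, \eqref{en3} and \eqref{both} bound $\int[u]^4\,dt$. By \eqref{high} with $s=4$, it exists globally.

Denote the solutions by $(\f d_n,u_n,\f v_n)$. By \eqref{en3} and \eqref{both}, they are bounded in the spaces \eqref{class}, with $P_n\f q_n$ in place of $\f q$. Their time derivatives are bounded in $L^2(H^{-3})$. The Aubin--Lions lemma gives a subsequence with
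\[
\f d_n\to\f d\ \text{ in }L^2(H^1),\qquad u_n\to u\ \text{ in }L^2(X^3),\qquad\f v_n\to\f v\ \text{ in }L^2(L^2).
\]
All three sequences also converge in $C([0,T];H^{-3})$, so the initial data are attained.

In $L^2(L^2)$, we have $e(u_n)\rightharpoonup e(u)$ and $|\f d_n|^2\f d_n\rightharpoonup|\f d|^2\f d$. This identifies the weak limits of $P_n\f q_n$ and $\mathfrak j_n$. Each remaining nonlinear term in \eqref{full} is the product of a weakly and a strongly convergent sequence in $L^2(L^2)$. The limit therefore solves \eqref{full}.
\end{proof}

\section{Unit layer normal and Oseen constraint}\label{sec:unit}
\subsection{Layer coordinates}
In Eulerian coordinates, the direction in which \eqref{exact} degenerates depends on the solution. The coordinates $(y,\sigma)$ of \eqref{graph} make it constant. Put
\[
D=(\nabla,\eps\partial_\sigma),\qquad J=1+\eps^2(\delta+h_\sigma),\qquad W=\sqrt{1+\eps^2|\nabla h|^2},\qquad
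\f F=\begin{pmatrix}I&0\\ \eps\nabla h^T&J\end{pmatrix}.
\]
The matrix $\f F$ is the $D$-gradient of $(y,\sigma)\mapsto x$. Hence
\[
dx=\eps^{-1}J\,dy\,d\sigma,\qquad\nabla_x\phi=\frac{(-\eps\nabla h,1)}J,\qquad\nabla_x\cdot\f a=-\eps\dv\frac{\nabla h}W .
\]
It follows that $\F_\eps(\phi)=\pi^3\eps^3\E_\eps(h)$, where
\[
\E_\eps(h)=\frac12\int_{\T^3}\Big(\frac{e_\eps^2}J+J\Big(\dv\frac{\nabla h}W\Big)^2\Big),\qquad e_\eps=\delta+h_\sigma-\frac{|\nabla h|^2}{1+W}.
\]
Let $g$ be the variational derivative of $\E_\eps$. A variation $\zeta$ of $h$ changes $\phi$ by $-\eps\zeta/J$, so $j_\eps=-\eps^3g$.

For the velocity, we use the Piola transform $\f v=\eps^3\f P\f V$ with $\f P=J^{-1}\f F$. Then
\[
\nabla_x\cdot\f v=\eps^3J^{-1}D\cdot\f V,\qquad\f v\cdot\nabla_x\phi=\eps^3J^{-1}V_3 .
\]
Let $\mathcal V$ be the space of $\f V\in H^1(\T^3;\R^3)$ with $D\cdot\f V=0$ whose $i$th component is odd in the $i$th variable and even in the others. The Fourier coefficients of such a field vanish for $k=0$. For $V_1$ and $V_2$ this is due to parity, and for $V_3$ to parity and $D\cdot\f V=0$.

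For symmetric $h$ with $J>0$, system \eqref{exact} is equivalent to
\begin{equation}\label{lag}
\partial_\tau h=V_3-\lambda_pJg,\qquad\f V\in\mathcal V,\qquad\mu\,b_h(\f V,\f\Psi)=-(g,\Psi_3)\quad\text{for all }\f\Psi\in\mathcal V,
\end{equation}
where
\[
b_h(\f V,\f\Psi)=\int_{\T^3}J\,\big(D(\f P\f V)\f F^{-1}\big):\big(D(\f P\f\Psi)\f F^{-1}\big).
\]
By the mirror symmetry, test functions in $\mathcal V$ suffice. From \eqref{lag} we obtain
\begin{equation}\label{eneps}
\frac d{d\tau}\E_\eps(h)=-\mu\,b_h(\f V,\f V)-\lambda_p(Jg,g).
\end{equation}

Let $\M_\eps$ be the multiplier with symbol
\begin{equation}\label{meps}
m_\eps(\xi)=\lambda_p+\frac{|k|^2}{\mu(|k|^2+\eps^2l^2)^2},\qquad m_\eps(0)=\lambda_p .
\end{equation}
Its values lie in $[\lambda_p,\lambda_p+1/\mu]$, so the estimates of Section~\ref{sec:proof} hold uniformly in $\eps$.

\begin{lem}\label{rem}
For every $R$ there is a constant $C_R$ such that the following holds for all sufficiently small $\eps$ and all $T\le1$. For symmetric $h$ with $\|h\|_{\X^{12}_T}\le R$, system \eqref{lag} can be written as
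\[
\partial_\tau h+\M_\eps j(h)=\mathcal R(h),
\]
where $\mathcal R(h)$ is symmetric. On this ball,
\[
\|\mathcal R(h)\|_{\X^8_T}\le C_R\eps,\qquad\|\mathcal R(h)-\mathcal R(\tilde h)\|_{\X^8_T}\le C_R\eps\|h-\tilde h\|_{\X^{12}_T},\qquad|\E_\eps(h)-\E(h)|\le C_R\eps^2 .
\]
\end{lem}

\begin{proof}
By \eqref{tame}, the space $\mathbb A=\X^8_T$ is a Banach algebra, with a constant independent of $T\le1$. Derivatives of weight at most four map $\X^{12}_T$ boundedly into $\mathbb A$. Call an expression \emph{small} if, as a map from the ball into $\mathbb A$, both its norm and its Lipschitz constant are at most $C_R\eps$.

The functions $J^{-1}$, $W^{-1}$ and $(1+W)^{-1}$ are power series in $\eps^2(\delta+h_\sigma)$ and $\eps^2|\nabla h|^2$. These series converge in $\mathbb A$ for small $\eps$, which gives the bound for $\E_\eps-\E$.

The integrand of $\E_\eps$ depends only on $\nabla h$, $h_\sigma$ and $\nabla^2h$. Its Euler--Lagrange expression $g$ therefore contains only derivatives of weight at most four. It is a polynomial in these derivatives, in $\eps^2$ and in the three series, and it equals $j(h)$ for $\eps=0$. Hence $g-j(h)$ is small. So are $J-1$, $\f F^{-1}-I$, $\f P-I$ and $D\f P$. Consequently,
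\[
b_h(\f V,\f\Psi)=(D\f V,D\f\Psi)+(\f G_1,D\f\Psi)+(\f G_0,\f\Psi),
\]
where $\f G_0$ and $\f G_1$ are linear in $(\f V,D\f V)$ with small coefficients.

Consider the problem with constant coefficients: find $\f V\in\mathcal V$ with
\[
(D\f V,D\f\Psi)=(\f H_1,D\f\Psi)+(\f H_0,\f\Psi)\quad\text{for all }\f\Psi\in\mathcal V .
\]
Only the parts of the data with the matching parities contribute. For these, put $\kappa=(k,\eps l)$ and let $\f\Pi_\kappa$ be the orthogonal projection onto $\kappa^\perp$. The solution is
\[
\hat{\f V}=|\kappa|^{-2}\f\Pi_\kappa\big(\hat{\f H}_0-i\hat{\f H}_1\kappa\big)\quad\text{for }k\ne0 .
\]
Since $|\kappa|\ge1$ for these frequencies,
\[
\|\f V\|_{\mathbb A}+\|D\f V\|_{\mathbb A}\le C\big(\|\f H_0\|_{\mathbb A}+\|\f H_1\|_{\mathbb A}\big).
\]
The Stokes problem in \eqref{lag} is thus solved by a Neumann series. Its solution differs by a small term from the solution for $\f H_1=0$ and $\f H_0=-g\f e_3/\mu$. The third component of the latter is $-(\M_\eps-\lambda_p)g$. Therefore $\mathcal R(h)=V_3-\lambda_pJg+\M_\eps j(h)$ is small. Each of its terms is symmetric.
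\end{proof}

\subsection{Global existence}
\begin{proof}[Proof of Theorem~\ref{unit}]
Let $E_0$ be the supremum of $\E$ over the ball of radius $M$ in $X^{12}$. We apply Proposition~\ref{global} with $s=12$, $\M=\M_\eps$ and $E=E_0+2$, and we put
\[
R_0=\max\{M,C_E\},\qquad R=C_E(1+R_0)+1 .
\]
By \eqref{stab}, there is a constant $L=L(R)$ with the following property. Two solutions of \eqref{forced} with the same datum that lie in the ball of radius $R$ of $\X^{12}_T$, $T\le1$, differ in $\X^{12}_T$ by at most $L\|f-\tilde f\|_{L^2(X^{10})}$. Choose $\eps_0\le1$ so that Lemma~\ref{rem} applies and $(1+L)C_R\eps_0\le1/2$.

Consider a symmetric datum $h_*$ with
\begin{equation}\label{ind}
\|h_*\|_{X^{12}}\le R_0,\qquad\E(h_*)\le E_0+1 .
\end{equation}
For symmetric $f$ in the unit ball of $L^2(0,1;X^{10})$, let $u[f]$ be the solution of \eqref{forced} with datum $h_*$. Symmetric functions have mean zero, and $u[f]$ is symmetric by uniqueness. By \eqref{apriori}, $\|u[f]\|_{\X^{12}_1}\le R-1$. Lemma~\ref{rem} shows that $f\mapsto\mathcal R(u[f])$ is a contraction of this set of forces into itself. Its fixed point gives a solution $h$ of \eqref{lag} on $[0,1]$, with $\|h(1)\|_{X^{12}}\le C_E\le R_0$.

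The datum $h_0$ satisfies \eqref{ind}. Suppose that $h$ has been constructed in this way on $[0,n]$. Then $\|h(n)\|_{X^{12}}\le R_0$, and \eqref{eneps} gives
\[
\E(h(n))\le\E_\eps(h(n))+\tfrac12\le\E_\eps(h_0)+\tfrac12\le E_0+1 .
\]
Thus $h(n)$ satisfies \eqref{ind} as well. The solution is therefore global, and it is bounded in $X^{12}$ by $R-1$.

We have $|\nabla_x\phi|=W/J=1+O(\eps^2)$. Since $X^{12}\subset C^4$ and $X^8\subset C^2$, the solution is classical. Let $\tilde h$ be another solution that agrees with $h$ up to some time. On a short subsequent interval, both lie in the ball of radius $R$. There
\[
\|h-\tilde h\|_{\X^{12}}\le LC_R\eps\|h-\tilde h\|_{\X^{12}}\le\tfrac12\|h-\tilde h\|_{\X^{12}},
\]
which proves uniqueness.

The comparison with $u$ follows from \eqref{stab}, because $\|\mathcal R(h)\|_{L^2(0,T;X^{10})}\le C_T\eps$. Finally, $h$ is bounded in $X^{12}$ and $\partial_\tau h$ in $X^8$. Hence $\|g\|^2$ is uniformly continuous in time. It is integrable by \eqref{eneps}, so it tends to zero, and all limit points are equilibria.
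\end{proof}

\subsection{Undulations and the Oseen constraint}
Stewart's model is designed to allow violations of the Oseen constraint $\nabla_x\times\f a=0$; see~\cite{St} and~\cite[Section~5]{EL}. We conclude by showing that such violations occur and persist. The value $\delta=2$ below is the classical Helfrich--Hurault threshold~\cite{dGP} in our units.

\begin{cor}
Let $\delta>2$, and let $\eps$ be sufficiently small in Theorem~\ref{unit}. There are arbitrarily small symmetric data with $\E_\eps(h_0)<\E_\eps(0)$. Every solution from Theorem~\ref{unit} whose datum has this property satisfies
\[
\|\nabla h(\tau)\|^2\ge2\delta\Big(1-\sqrt{\E_\eps(h_0)/\E_\eps(0)}\Big)>0\qquad\text{for all }\tau\ge0 .
\]
Its limit points are undulated equilibria, and $\nabla_x\times\f a$ does not vanish identically at any time.
\end{cor}

\begin{proof}
The flat state is a critical point, with $\E_\eps(0)=\delta^2/(2+2\eps^2\delta)$. For $\zeta=\cos y_1\sin\sigma$, the second variation of $\E_\eps$ at zero is
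\[
\|\zeta_\sigma\|^2-\delta\|\nabla\zeta\|^2+\|\Delta\zeta\|^2+O(\eps^2)=\frac{2-\delta}4+O(\eps^2)<0 .
\]
Small multiples of $\zeta$ are therefore data of the required kind.

The mean of $J$ is $1+\eps^2\delta$. Since $W\ge1$, the Cauchy--Schwarz inequality and \eqref{eneps} give
\[
\delta-\tfrac12\|\nabla h\|^2\le\bar e_\eps\le\sqrt{2(1+\eps^2\delta)\E_\eps(h)}\le\delta\sqrt{\E_\eps(h_0)/\E_\eps(0)} .
\]
This proves the lower bound, which passes to all limit points.

Suppose that $\nabla_x\times\f a$ vanishes identically at some time. Then $(\f a\cdot\nabla_x)\f a=0$, so the integral curves of $\f a$ are straight lines. They leave the bottom plate vertically. Hence $\f a=\f e_3$ throughout the cell and $\nabla h=0$, which contradicts the lower bound.
\end{proof}

\end{document}
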